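\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}
\newtheorem*{Remark}{Remark}

\newcommand{\Fp}{\mathbb F_p}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Residually finite monsters]{Residually finite monsters by counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F50; Secondary 20E18, 20E26, 20F05, 16P90}
\keywords{Golod-Shafarevich, weighted deficiency, Tarski monsters, growth}

\begin{abstract}
Ershov and Jaikin-Zapirain proved that every group of positive weighted deficiency
maps onto an infinite residually finite torsion group whose finitely generated
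subgroups are all finite or of finite index. We give a short self-contained proof of
this theorem, including its version for virtual weighted deficiency. The proof uses a
single filtration of the completed group algebra and a lower bound for the codimension
of a product of two one-sided ideals. It needs neither Lie algebras nor presentations
of subgroups.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The aim of this paper}
A finitely generated group is called {\it locally zero-one} if it is not virtually
cyclic and each of its finitely generated subgroups is finite or has finite index.
Residually finite groups of this kind are analogues of Tarski monsters. They were
first constructed by Ershov and Jaikin-Zapirain, who proved the following result
\cite[Theorem~1.5]{EJ}.

\begin{Theorem}\label{main}
Let $\Gamma$ be a finitely generated group of positive weighted deficiency. Then some
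quotient of $\Gamma$ is residually finite and locally zero-one. This quotient can be
chosen $p$-torsion for some prime $p$.
\end{Theorem}

Our purpose is to give a simpler proof of this theorem.

\subsection{Weighted deficiency}
Fix a prime $p$. Let $F=F(X)$ be the free pro-$p$ group on a countable set $X$
(converging to $1$ if infinite). The completed group algebra $\Fp[[F]]$ is the algebra
of noncommutative power series in the variables $x-1$, $x\in X$
\cite[Theorem~7.3.3]{Wi}. Products of these variables will be called {\it words}.

Choose weights $W(x)\in(0,1)$, $x\in X$, with finite sum, and give the word
$(x_1-1)\cdots(x_k-1)$ the weight $W(x_1)\cdots W(x_k)$. For $1\ne f\in F$ let $W(f)$
be the largest weight of a word occurring in $f-1$, and let $W(1)=0$. Such a function
$W$ is a {\it weight function}. For $R\subseteq F$ put $W(R)=\sum_{r\in R}W(r)$.
A pro-$p$ group has {\it positive weighted deficiency} (PWD) if
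\begin{equation}\label{pwd}
W(X)-W(R)>1
\end{equation}
for some presentation $(X,R)$ of it and some weight function $W$. A finitely generated
abstract group has PWD if its pro-$p$ completion does for some $p$.

We will also prove the most general form of the theorem, \cite[Theorem~8.2]{EJ}. It
concerns profinite groups of positive virtual weighted deficiency, which by definition
satisfy the hypothesis below.

\begin{Theorem}\label{virtual}
Let $G$ be an open normal pro-$p$ subgroup of a profinite group $P$. Suppose that $G$
has a presentation $(X,R)$ and a weight function $W$ satisfying \eqref{pwd}, and that
the function $g\mapsto\min\{W(f): f\in F(X)\text{ represents }g\}$ on $G$ is invariant
under conjugation by $P$. Then for every countable dense subgroup $\Gamma$ of $P$ there
is a profinite quotient of $P$ in which the image of $\Gamma$ is locally zero-one.
\end{Theorem}

\subsection{The idea of the proof}
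As in \cite{EJ}, we treat the finitely generated subgroups one at a time and add
relations which make the current subgroup finite or of finite index. The difficulty is
to keep the group large enough for the process to continue.

Inequality \eqref{pwd} only allows new relations of small total weight, and with a
fixed $W$ this is not sufficient. In \cite{EJ} one therefore passes repeatedly to open
subgroups and rescales the weights of their generators. This requires the theorem that
weight functions restrict to weight functions on subgroups (proved with free restricted
Lie algebras and commutator calculus), a weighted Schreier formula, an estimate for the
weighted deficiency of subgroups, and a theory of virtual valuations and their
presentations.

We use none of these. Filter $A=\Fp[[G]]$ once and for all by ideals $A_n$, and let
$1/\rho$ be the exponential growth rate of $\dim A/A_n$. In place of \eqref{pwd}, our
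induction carries the inequality
\begin{equation}\label{idea}
\dim A/JL\ \ge\ \delta\cdot\dim A/J\cdot\dim A/L
\end{equation}
for suitable right ideals $J$ and left ideals $L$. It has two consequences.
\begin{itemize}
\item[(i)] If the number of new relations of degree $n$ grows at a rate less than
$1/\rho$, then all but finitely many of them can be imposed without losing
\eqref{idea}.
\item[(ii)] For every finitely generated closed subgroup $H$, either $H$ or $G/H$ has
growth rate less than $1/\rho$.
\end{itemize}
The same number $\rho$ occurs in (i) and (ii). So we can always afford to kill either
almost all of $H$ or almost all of what lies outside $H$.

\subsection{Relation to earlier work}
The only previous proof of Theorem~\ref{main} known to us is the one in \cite{EJ}, which
is outlined in the survey \cite[\S13]{Er}. Kionke and Schesler \cite{KS} construct
hereditarily just-infinite torsion groups, one of the applications of
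Theorem~\ref{main}, by another method, but their theorem does not assert the zero-one
property.

The outer scheme of our proof is taken from \cite{EJ} and goes back to Golod \cite{Go}.
In particular, the relations which make a subgroup open, the passage from its closure
back to the abstract subgroup, and the final limit all come from \cite{EJ}.
Proposition~\ref{product} combines Lewin's Schreier technique \cite{Le} with the
counting argument of Golod, Shafarevich and Vinberg \cite{GS,Vi}. Lemma~\ref{jennings}
is the weighted form of Jennings' theorem \cite{Je}.

Inequality \eqref{idea} has a precedent in combinatorics on words. Pavlov \cite{Pa} and
Bui and Rosenfeld \cite{BR} showed that the number of words avoiding a sparse set of
factors is supermultiplicative up to a constant. The steepness condition of \S3.2 is
the analogue for ideals of a ratio condition used in both papers. Statement (ii) should
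be compared with a theorem of Bahturin and Olshanskii \cite{BO}: the growth of a proper
finitely generated subalgebra of a free Lie algebra is exponentially smaller than that
of the whole algebra. What we add is the use of \eqref{idea} as an inductive hypothesis,
together with (i) and (ii).

\begin{Remark}
The intermediate quotients in \cite{EJ} have finite index subgroups of PWD
\cite[Theorem~1.1]{EJ}. We do not need this property and do not claim it for our
intermediate quotients.
\end{Remark}

\subsection{Organization}
Section~2 sets up the filtrations. In Section~3 we establish \eqref{idea} and (i). In
Section~4 we prove (ii) and deduce the inductive step. Theorems~\ref{main} and
\ref{virtual} are proved in Section~5. Apart from basic facts about pro-$p$ groups, we
use only H\"older's inequality and Fekete's lemma, which says that
$\lim a_n^{1/n}=\inf a_n^{1/n}$ for every positive sequence with $a_{n+m}\le a_na_m$.

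\section{Preliminaries}

In this section we replace weights by integer degrees and record two counting lemmas.
Ideals are always closed, and a product of ideals means the closed span of the products
of their elements. We write $\la R\ra^G$ for the closed normal subgroup of $G$ generated
by $R$. The kernel of $\Fp[[G]]\to\Fp[[G/\la R\ra^G]]$ is the ideal generated by the
elements $r-1$, $r\in R$.

\subsection{Marked groups}
Let $X$ be a finite set with a function $\deg\colon X\to\{1,\dots,D\}$. The degree of a
word $(x_1-1)\cdots(x_k-1)$ is $\sum\deg x_i$. A {\it marked group} is a pro-$p$ group
$G$ together with an epimorphism $F(X)\to G$. Quotients of $G$ inherit the marking.

For a marked group $G$ put $A=\Fp[[G]]$, and let $A_n$ be the closed span of the images
of the words of degree at least $n$. The ideals $A_n$ form a base of open neighborhoods
of $0$, and
\begin{equation}\label{split}
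A_{n+m+D}\subseteq A_nA_m\subseteq A_{n+m}.
\end{equation}
For the first inclusion, cut a word after its shortest prefix of degree at least $n$.
We put
$$\alpha_n=\alpha_n(G)=\dim A/A_n,$$
and denote by $\rho(G)\in(0,1]$ the radius of convergence of $\sum\alpha_nt^n$.

For $a\in A$ let $\deg a=\sup\{n:a\in A_n\}$, and for $g\in G$ let $\nu(g)=\deg(g-1)$.
The normal subgroups $G_n=\{g:\nu(g)\ge n\}$ form a base of open neighborhoods of $1$.
For a family $R$ of elements of $G$ and $0<t<1$ we write
$$R(t)=\sum_{r\in R}t^{\nu(r)}.$$
When $(X,R)$ is a presentation, $X(t)$ and $R(t)$ are computed in $F(X)$.

\begin{Lemma}\label{round}
Every PWD pro-$p$ group has a marked quotient with a presentation $(X_0,R_0)$ such that
$X_0(\tau)-R_0(\tau)>1$ for some $\tau\in(0,1)$.
\end{Lemma}

\begin{proof}
Given \eqref{pwd}, choose a finite set $X_0\subseteq X$ and $\tau<1$ with
$\tau W(X_0)-W(R)>1$. Let $R_0$ be the image of $R$ under the retraction
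$F(X)\to F(X_0)$ which kills the other generators. This retraction only deletes words,
so it does not increase weights.

For $x\in X_0$ let $\deg x$ be the least integer with $\tau^{\deg x}\le W(x)$. Then
$\tau^{\deg x}>\tau W(x)$, and $\tau^{\nu(f)}\le W(f)$ for all $f\in F(X_0)$. Hence
$X_0(\tau)-R_0(\tau)\ge\tau W(X_0)-W(R)>1$.
\end{proof}

\subsection{Codimensions}
For a closed subspace $V$ of $A$ put
$$c(V)=\dim A/V,\qquad c_k(V)=c(V+A_k).$$
Suppose that $V$ is open. For each $k\ge0$ choose elements of $A_k$ which map to a basis
of $(V+A_k)/(V+A_{k+1})$. We call the resulting finite set $E$ a {\it transversal} for
$V$. It is a basis of $A$ modulo $V$. The polynomial $h_V(t)=\sum_{e\in E}t^{\deg e}$
satisfies $h_V(1)=c(V)$ and
\begin{equation}\label{cumul}
h_V(t)=(1-t)\sum_{k\ge0}c_{k+1}(V)\,t^k\qquad(0<t<1).
\end{equation}
In particular, enlarging $V$ does not increase $h_V(t)$.

\begin{Lemma}\label{cost}
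Let $R$ be a family of elements of $G$, and let $I$ be the ideal of $A$ generated by all
$r-1$, $r\in R$. Let $J$ be an open right ideal and $L$ an open left ideal, both
containing $I$, with transversals $E$ and $E'$. Then for every $k$
$$c_k(JL)-c_k(JL+I)\le
\#\{(e,r,e')\in E\times R\times E':\ \deg e+\nu(r)+\deg e'<k\}.$$
\end{Lemma}

\begin{proof}
Both $JI$ and $IL$ lie in $JL$. So modulo $JL+A_k$ the ideal $I$ is spanned by the
elements $e(r-1)e'$, and those not counted on the right belong to $A_k$.
\end{proof}

\subsection{Jennings bases}\label{sec:jennings}
The map $g\mapsto g-1$ embeds $G_n/G_{n+1}$ in the vector space $A_n/A_{n+1}$. Let $H$
be a closed subgroup of $G$. For each $n\ge1$ choose $S_n\subseteq H\cap G_n$ mapping to
a basis of $(H\cap G_n)G_{n+1}/G_{n+1}$, and choose $T_n\subseteq G_n$ so that
$S_n\sqcup T_n$ maps to a basis of $G_n/G_{n+1}$. Put $S=\bigcup S_n$ and
$T=\bigcup T_n$. Order each of $S$ and $T$ so that $\nu$ is non-decreasing, and place
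$T$ before $S$.

A {\it monomial} is a finite ordered product $\prod_{z\in T\cup S}(z-1)^{k_z}$ with
$0\le k_z<p$. Its degree is defined to be $\sum k_z\nu(z)$. Every monomial is a
$T$-monomial followed by an $S$-monomial.

\begin{Lemma}\label{jennings}
The monomials of degree $n$ form a basis of $A_n/A_{n+1}$.
\end{Lemma}

\begin{proof}
The space $A_n/A_{n+1}$ is spanned by products $(g_1-1)\cdots(g_k-1)$ with
$\sum\nu(g_i)=n$. We show by induction on $k$ that these are combinations of monomials
of degree $n$. By linearity we may assume that all $g_i$ lie in $T\cup S$. We have
$$(g-1)(h-1)-(h-1)(g-1)\equiv[g,h]-1\pmod{A_{\nu(g)+\nu(h)+1}},
\qquad (g-1)^p=g^p-1.$$
So, modulo $A_{n+1}$ and products with fewer factors, we can sort the factors and
discard any product in which a factor occurs $p$ times. Thus the monomials span.

Now let $\ell>n$, and let $\bar A_j$ be the image of $A_j$ in $\Fp[G/G_\ell]$. It is
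zero for large $j$. Each $\bar A_j/\bar A_{j+1}$ is spanned by the monomials of degree
$j$ in the elements $z$ with $\nu(z)<\ell$. The total number of monomials in these
elements is $|G/G_\ell|$, so each of these spanning sets is a basis. Taking $j=n$ gives
linear independence.
\end{proof}

\section{Products of one-sided ideals}

In this section we make \eqref{idea} precise, derive it from a presentation, and show
that it survives the addition of relations.

\subsection{A two-sided Golod-Shafarevich inequality}

\begin{Proposition}\label{product}
Let $G$ be a marked group with presentation $(X,R)$. Let $J$ be a proper open right
ideal and $L$ a proper open left ideal of $A$. Then at every $t\in(0,1)$ with
$R(t)<\infty$ we have
$$(X(t)-R(t)-1)\,h_Jh_L\ \le\ h_{JL}-h_J-h_L\ \le\ (X(t)-1)\,h_Jh_L.$$
\end{Proposition}

\begin{proof}
{\it Case 1: $G=F(X)$.} We show that the second inequality is an equality. Order the
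words by degree and then lexicographically, and call the least word in a nonzero series
its leading word. If $f$ has leading word $v$, then $fw$ has leading word $vw$ for every
word $w$.

Let $E$ be the set of words which are not leading words of elements of $J$. It is
finite, contains the empty word, and is closed under taking prefixes. Let $\Pi$ be the
set of words outside $E$ of the form $e(x-1)$ with $e\in E$, $x\in X$. Write $E(t)$ and
$\Pi(t)$ for the sums of $t^{\deg w}$ over these sets of words. Then
$$1+E(t)X(t)=E(t)+\Pi(t).$$
For each $v\in\Pi$ choose $f_v\in J$ with leading word $v$. Every word outside $E$ is
uniquely of the form $vw$ with $v\in\Pi$. Hence every word is the leading word of
exactly one of the series $e$ and $f_vw$, where $e\in E$, $v\in\Pi$ and $w$ is a word.
It follows that every element of $A$ is uniquely of the form
$$a_0+\sum_{v\in\Pi}f_va_v\qquad(a_0\in\operatorname{span}E,\ a_v\in A),$$
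and that its degree is the least of the numbers $\deg a_0$ and $\deg v+\deg a_v$.

Since $J\cap\operatorname{span}E=0$, we get $J=\bigoplus f_vA$ and $JL=\bigoplus f_vL$.
Therefore $h_J=E(t)$ and
$$h_{JL}=E(t)+\Pi(t)h_L=h_J+h_L+(X(t)-1)h_Jh_L.$$

{\it Case 2: $G$ is arbitrary.} Let $\tilde J$ and $\tilde L$ be the preimages of $J$
and $L$ in $\Fp[[F(X)]]$, and let $I$ be the kernel of the map onto $A$. Then
$h_J=h_{\tilde J}$, $h_L=h_{\tilde L}$ and $h_{JL}=h_{\tilde J\tilde L+I}$.
Lemma~\ref{cost} and \eqref{cumul} give
$0\le h_{\tilde J\tilde L}-h_{JL}\le R(t)h_Jh_L$. Now apply Case~1.
\end{proof}

\subsection{Steep ideals and thick groups}

\begin{Definition}
Let $0<s<1$ and $n\ge1$. A proper one-sided ideal $J$ of $A$ is {\it $s$-steep of level
$n$} if $A_n\subseteq J$ and $c_{n-k}(J)\le s^kc(J)$ for $0\le k\le n$.
\end{Definition}

For such $J$ the polynomial $h_J$ has degree less than $n$, and its coefficient at
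$t^{n-1-k}$ is at most $s^kc(J)$. Summing a geometric series, we get
\begin{equation}\label{steep}
t^nc(J)\le h_J(t)\le\frac{t^nc(J)}{t-s}\qquad(s<t<1).
\end{equation}
Steep ideals are easy to find. If $K\subseteq A_1$ is a one-sided ideal and $0<t\le s$,
then
\begin{equation}\label{record}
c_n(K)t^n=\max_{k\le n}c_k(K)t^k
\quad\Longrightarrow\quad K+A_n\text{ is $s$-steep of level }n.
\end{equation}

\begin{Definition}
For a marked group $G$ put
$$\delta_s(G)=\inf\frac{c(JL)}{c(J)\,c(L)},$$
where $J$ runs over the $s$-steep right ideals and $L$ over the $s$-steep left ideals of
$A$, of all levels. We call $G$ {\it thick} if $\delta_s(G)>0$ for some $s$ with
$\rho(G)<s<1$.
\end{Definition}

A thick group is infinite, since $\rho(G)<1$. Decreasing $s$ can only increase
$\delta_s(G)$, so for a thick group $s$ may be taken arbitrarily close to $\rho(G)$.

\begin{Proposition}\label{start}
Let $G$ be a marked group with a presentation $(X,R)$ such that
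$\eta=X(\tau)-R(\tau)-1>0$ for some $\tau\in(0,1)$. Then $G$ is thick.
\end{Proposition}

\begin{proof}
We still have $X(u)-R(u)>1$ for some $u\in(0,\tau)$. By \eqref{split} and
Proposition~\ref{product},
$$h_{A_{2n+D}}(u)\ge h_{A_nA_n}(u)\ge2h_{A_n}(u)\qquad(n\ge1).$$
So the numbers $h_{A_n}(u)$ are unbounded, and $\rho(G)\le u$ by \eqref{cumul}.

Choose $u<s<t<\tau$ and write $\tau=t^\theta$ with $0<\theta<1$. Let $J$ and $L$ be
$s$-steep right and left ideals of levels $n$ and $m$, and put $q=c(J)c(L)$. Since
$h_J,h_L\ge1$, Proposition~\ref{product} and \eqref{steep} give
$$h_{JL}(\tau)\ge\eta\,\tau^{n+m}q,\qquad h_{JL}(t)\le C\,t^{n+m}q,
\qquad\text{where }C=\frac{X(t)+1}{(t-s)^2}.$$
By H\"older's inequality, $h_{JL}(\tau)\le h_{JL}(1)^{1-\theta}h_{JL}(t)^\theta$.
The factors $\tau^{n+m}$ cancel, leaving
$$c(JL)\ge(\eta C^{-\theta})^{1/(1-\theta)}\,q.$$
Thus $\delta_s(G)>0$.
\end{proof}

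\subsection{Adding relations}
We first observe that if $\delta_s(G)>0$, then a single large value of $\alpha_n$ forces
fast growth.

\begin{Lemma}\label{gap}
If $\delta_s(G)\ge\delta>0$ and $0<t\le\min\{s,\rho(G)\}$, then
$\alpha_nt^{n+D}\le1/\delta$ for all $n$.
\end{Lemma}

\begin{proof}
By continuity we may assume that $t<\rho(G)$. Then $\alpha_nt^n\to0$, so this sequence
attains its maximum $M$ at some $n\ge1$. The ideal $A_n$ is $s$-steep by \eqref{record}.
Hence $\alpha_{2n+D}\ge c(A_nA_n)\ge\delta\alpha_n^2$, and
$$M\ge\alpha_{2n+D}\,t^{2n+D}\ge\delta M^2t^D.$$
Thus $Mt^D\le1/\delta$.
\end{proof}

\begin{Proposition}\label{stable}
Let $G$ be thick and $\rho(G)<t<1$. There exists $\eps>0$ such that $G/\la R\ra^G$ is
thick for every family $R$ of elements of $G$ with $R(t)<\eps$.
\end{Proposition}

\begin{proof}
Choose $s\in(\rho(G),t)$ with $\delta=\delta_s(G)>0$. Since $s>\rho(G)$, there is $\ell$
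with $\alpha_\ell s^{\ell+D}>2/\delta$. Put
$$\eps=\min\{t^\ell,\ \tfrac12\delta\,t^D(t-s)^2\}.$$
Suppose that $R(t)<\eps$. Let $G'=G/\la R\ra^G$ and write $\Fp[[G']]=A/I$.

Take $s$-steep right and left ideals $J'$ and $L'$ of $A/I$, of levels $n$ and $m$.
Their preimages $J$ and $L$ in $A$ are $s$-steep with the same levels and codimensions,
and $c(J'L')=c(JL+I)$. Apply Lemma~\ref{cost} with $k=n+m+D$, so that $A_k\subseteq JL$.
The number of triples counted there is at most $t^{-k}h_J(t)R(t)h_L(t)$. By
\eqref{steep},
$$c(JL)-c(J'L')\le\frac{R(t)}{t^D(t-s)^2}\,c(J)c(L)\le\frac\delta2\,c(J)c(L).$$
Hence $\delta_s(G')\ge\delta/2$.

Every $r\in R$ has $\nu(r)>\ell$, so $\alpha_\ell(G')=\alpha_\ell(G)$. If
$s\le\rho(G')$, Lemma~\ref{gap} would give $\alpha_\ell s^{\ell+D}\le2/\delta$, contrary
to the choice of $\ell$. So $\rho(G')<s$, and $G'$ is thick.
\end{proof}

\section{Key step}

The goal of this section is the following theorem.

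\begin{Theorem}\label{key}
Let $G$ be thick, $\Gamma$ a countable subgroup of $G$, and $\Lambda$ a finitely
generated subgroup of $\Gamma$. Then $G$ has a thick quotient in which the image of
$\Lambda$ is finite or has finite index in the image of $\Gamma$. If $\Lambda$ is
cyclic, its image can be made finite.
\end{Theorem}

We derive it from a dichotomy for closed subgroups.

\begin{Proposition}\label{dichotomy}
Let $G$ be thick, let $H$ be a topologically finitely generated closed subgroup, and let
$S$ and $T$ be as in \S\ref{sec:jennings}. Then there is $t\in(\rho(G),1)$ such that
$S(t)<\infty$ or $T(t)<\infty$.
\end{Proposition}

\begin{proof}
Put $\rho=\rho(G)$, and fix $s\in(\rho,1)$ with $\delta=\delta_s(G)>0$. Let
$y_1,\dots,y_d$ generate $H$. Let $B$ be the closed span of $H$ in $A$, and put
$$B_n=B\cap A_n,\qquad K=\sum_iA(y_i-1),\qquad
\beta_n=\dim B/B_n,\qquad \mu_n=c_n(K).$$
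The closed left ideal $K$ contains $h-1$ for all $h\in H$, so $K=AB_1$.

Modulo $G_n$, every element of $H$ is an ordered product $\prod_{z\in S}z^{k_z}$ with
$0\le k_z<p$. So modulo $A_n$ the algebra $B$ is spanned by the $S$-monomials. By
Lemma~\ref{jennings} we then have $A=\sum uB$ and $K=\sum uB_1$ modulo $A_n$, where $u$
runs over the $T$-monomials. Thus $K$ is spanned modulo $A_n$ by the monomials which
involve $S$. By the same lemma, $\beta_n$ is the number of $S$-monomials of degree less
than $n$, and $\mu_n$ is the number of $T$-monomials of degree less than $n$. Moreover,
\begin{equation}\label{convolution}
\alpha_n=\sum_{k=0}^{n-1}(\mu_{k+1}-\mu_k)\,\beta_{n-k}.
\end{equation}

Each $z-1$ with $z\in S\cup T$ is a monomial. It is therefore enough to show that one of
the series $\sum\beta_nt^n$ and $\sum\mu_nt^n$ has radius of convergence greater than
$\rho$. Assume that neither does.

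\smallskip
{\it Step 1: $\beta_n\rho^n\ge1/(d+1)$ for all $n\ge1$.}
Write $B=V\oplus B_n$ with $1\in V$. Then $V+\sum_iVy_i=V\oplus V'$ for a subspace
$V'\subseteq B_n$ of dimension at most $d\beta_n$. The closed subspace $V+V'B$ contains
$1$ and is invariant under right multiplication by each $y_i$, so it equals $B$. Since
$V'B_m\subseteq B_{n+m}$, we obtain
$$\beta_{n+m}\le\beta_n+d\beta_n\beta_m\le(d+1)\beta_n\beta_m\qquad(n,m\ge1).$$
Fekete's lemma for the sequence $(d+1)\beta_n$ now gives
$((d+1)\beta_n)^{1/n}\ge\lim_k\beta_k^{1/k}\ge1/\rho$.

\smallskip
{\it Step 2: $\mu_n\rho^n\to0$.}
By \eqref{convolution} and Step~1,
$$(d+1)\,\alpha_n\rho^n\ge\sum_{k=0}^{n-1}(\mu_{k+1}-\mu_k)\rho^k
\ge(1-\rho)\sum_{k=0}^{n-1}\mu_{k+1}\rho^k.$$
The left side is bounded by Lemma~\ref{gap}, so $\sum\mu_k\rho^k$ converges.

\smallskip
{\it Step 3: a contradiction.}
Since $s>\rho$, the sequences $\mu_ms^m$ and $\alpha_ns^n$ are unbounded. By
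\eqref{record} we can fix $m$ such that the left ideal $L=K+A_m$ is $s$-steep and
$\delta\mu_m\ge d+1$. For the same reason $A_n$ is $s$-steep for infinitely many $n$.

Take such an $n$. As $A_n(y_i-1)\subseteq A_nL$, the image of $K$ in $A/A_nL$ has
dimension at most $d\alpha_n$. As $A_{n+m+D}\subseteq A_nL$, we get
$$\mu_{n+m+D}\ \ge\ c(K+A_nL)\ \ge\ \delta\alpha_n\mu_m-d\alpha_n\ \ge\ \alpha_n
\ \ge\ \beta_n\ \ge\ \frac{\rho^{-n}}{d+1}.$$
Here $m$ is fixed and $n$ is arbitrarily large, which contradicts Step~2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}]
Apply Proposition~\ref{dichotomy} to the closure $H$ of $\Lambda$.

{\it Case (a): $S(t)<\infty$ for some $t\in(\rho(G),1)$.}
Let $R=\bigcup_{k\ge n}S_k$. For large $n$ the group $G/\la R\ra^G$ is thick by
Proposition~\ref{stable}. Since $R$ topologically generates $H\cap G_n$, the image of
$H$ is finite. If $\Lambda$ is cyclic, then $|S_k|\le1$ for all $k$, so this case
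applies.

{\it Case (b): $T(t)<\infty$ for some $t\in(\rho(G),1)$.}
Let $R=\bigcup_{k\ge n}T_k$. Again $G/\la R\ra^G$ is thick for large $n$. The image of
$H$ in this group contains the image of $G_n$. Passing to this quotient, we may
therefore assume that $H$ is open.

Choose new $t$ and $\eps$ as in Proposition~\ref{stable} for the current group. Enumerate
$\Gamma\cap H=\{\gamma_1,\gamma_2,\dots\}$. Since $\Lambda$ is dense in $H$, there are
$\lambda_i\in\Lambda$ with $t^{\nu(\gamma_i\lambda_i^{-1})}<\eps/2^i$. Imposing the
relations $\gamma_i=\lambda_i$ gives a thick quotient in which $\Lambda$ and
$\Gamma\cap H$ have the same image. The latter subgroup has finite index in $\Gamma$.
\end{proof}

\section{Proofs of the main results}

It remains to iterate Theorem~\ref{key} and pass to the limit.

\subsection{Locally zero-one quotients}

\begin{Theorem}\label{limit}
Let $G$ be thick and $\Gamma$ a countable dense subgroup of $G$. There is a closed normal
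subgroup $N$ of $G$ such that the image $\Omega$ of $\Gamma$ in $G/N$ is $p$-torsion and
locally zero-one.
\end{Theorem}

\begin{proof}
List the finitely generated subgroups of $\Gamma$ as $\Lambda_1,\Lambda_2,\dots$.
Theorem~\ref{key} yields closed normal subgroups $N_1\subseteq N_2\subseteq\cdots$ of $G$
such that $G/N_i$ is thick and the image of $\Lambda_i$ in $G/N_i$ is finite or has
finite index in the image of $\Gamma$. When $\Lambda_i$ is cyclic, we make its image
finite. Let $N$ be the closure of $\bigcup N_i$. Then $\Omega$ is $p$-torsion, and each
of its finitely generated subgroups is finite or has finite index.

Suppose that $N$ is open. Then it is a finitely generated pro-$p$ group, so its Frattini
subgroup $\Phi(N)$ is open. Hence $N_i\Phi(N)=N$ for some $i$, and so $N_i=N$. This is
impossible because $G/N_i$ is infinite. Thus $G/N$ is infinite, and so is its dense
subgroup $\Omega$. An infinite torsion group is not virtually cyclic.

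Finally, some $\Lambda_i$ maps onto $G/\Phi(G)$ and is therefore dense in $G$. Its image
in $\Omega$ is infinite, hence of finite index. So $\Omega$ is finitely generated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For some $p$ the pro-$p$ completion of $\Gamma$ has PWD. By Lemma~\ref{round} and
Proposition~\ref{start} it has a thick quotient $G$. Apply Theorem~\ref{limit} to the
image of $\Gamma$ in $G$. The resulting group $\Omega$ is a quotient of $\Gamma$, and it
is residually finite because it lies in a pro-$p$ group.
\end{proof}

\subsection{The virtual case}

\begin{proof}[Proof of Theorem~\ref{virtual}]
We repeat the construction, imposing every relation together with its conjugates by
coset representatives $a_1=1,a_2,\dots,a_k$ of $G$ in $P$.

{\it Step 1: an invariant filtration.}
Choose a finite set $X_0\subseteq X$ with
$$W(X_0)-W(R)-k\,W(X\setminus X_0)>1.$$
By hypothesis, for $x\in X$ and $a\in P$ the element $x^a$ of $G$ has a representative in
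$F(X)$ of weight at most $W(x)$. Add to $R$ such representatives of all $x^{a_j}$ with
$x\notin X_0$, taking $x$ itself for $j=1$. This factors out a subgroup of $G$ which is
normal in $P$, and we replace $P$, $G$ and $\Gamma$ by their images.

The enlarged set $R$ contains $X\setminus X_0$ and satisfies $W(X_0)-W(R)>1$. So the
proof of Lemma~\ref{round} marks $G$ itself by $X_0$, and $G$ is thick by
Proposition~\ref{start}. For $x\in X_0$ and $a\in P$, the element $x^a$ has a
representative $f\in F(X_0)$ with $\tau^{\nu(f)}\le W(f)\le W(x)$. By the definition of
$\deg x$ this gives $\nu(f)\ge\deg x$. Hence conjugation by $P$ preserves each $A_n$.
The same then holds in every quotient of $G$ by a closed subgroup normal in $P$.

{\it Step 2: the construction.}
The proof of Theorem~\ref{key} imposes only families $R$ for which $R(t)$ can be made
arbitrarily small. Each time, choose $R(t)<\eps/k$ and impose all $r^{a_j}$ with
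$r\in R$ and $1\le j\le k$. By Step~1 we have $\nu(r^{a_j})=\nu(r)$, so
Proposition~\ref{stable} still applies. Thus Theorem~\ref{limit} holds for the dense
subgroup $\Gamma\cap G$ of $G$ with $N$ normal in $P$.

The image of $\Gamma$ in $P/N$ now has a locally zero-one subgroup $\Omega$ of finite
index. In particular, it is finitely generated and not virtually cyclic. If $\Lambda$ is
a finitely generated subgroup of this image, then $\Lambda\cap\Omega$ has finite index
in $\Lambda$ and so is finitely generated. Hence $\Lambda$ is finite or has finite
index.
\end{proof}

\begin{thebibliography}{BO}

\bibitem[BO]{BO} Yu. Bahturin and A. Olshanskii,
{\it Growth of subalgebras and subideals in free Lie algebras}, arXiv:1307.1438.

\bibitem[BR]{BR} V. Bui and M. Rosenfeld,
{\it An explicit condition for boundedly supermultiplicative subshifts},
arXiv:2410.19654.

\bibitem[Er]{Er} M. Ershov, {\it Golod-Shafarevich groups: a survey},
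Internat. J. Algebra Comput. 22 (2012); arXiv:1206.0490.

\bibitem[EJ]{EJ} M. Ershov and A. Jaikin-Zapirain,
{\it Groups of positive weighted deficiency and their applications},
J. Reine Angew. Math. 677 (2013), 71--134. Numbering follows arXiv:1007.1489.

\bibitem[Go]{Go} E. S. Golod, {\it On nil-algebras and finitely approximable $p$-groups},
Izv. Akad. Nauk SSSR Ser. Mat. 28 (1964), 273--276.

\bibitem[GS]{GS} E. S. Golod and I. R. Shafarevich, {\it On the class field tower},
Izv. Akad. Nauk SSSR Ser. Mat. 28 (1964), 261--272.

\bibitem[Je]{Je} S. A. Jennings,
{\it The structure of the group ring of a $p$-group over a modular field},
Trans. Amer. Math. Soc. 50 (1941), 175--185.

\bibitem[KS]{KS} S. Kionke and E. Schesler,
{\it Hereditarily just-infinite torsion groups with positive first $\ell^2$-Betti
number}, arXiv:2401.04542.

\bibitem[Le]{Le} J. Lewin,
{\it Free modules over free algebras and free group algebras: the Schreier technique},
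Trans. Amer. Math. Soc. 145 (1969), 455--465.

\bibitem[Pa]{Pa} R. Pavlov, {\it On subshifts with slow forbidden word growth},
arXiv:1912.06315.

\bibitem[Vi]{Vi} E. B. Vinberg,
{\it On the theorem concerning the infinite-dimensionality of an associative algebra},
Izv. Akad. Nauk SSSR Ser. Mat. 29 (1965), 209--214.

\bibitem[Wi]{Wi} J. S. Wilson, {\it Profinite groups}, Oxford University Press, 1998.

\end{thebibliography}

\end{document}
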